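# Sharp constants for online balancing of sparse random vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal online prefix discrepancy of $T$ i.i.d. uniform $d$-sparse vectors in $\{0,1\}^n$ up to a factor $1+o(1)$, uniformly in $2\le d\le n/2$. If $T/n\to\tau\in(0,\infty]$ and $T\le n^{O(1)}$, it is asymptotic to
$$\frac{\log\log n}{2\log\varphi}+\kappa_\tau\sqrt{d(1-d/n)}.$$
Here $\varphi$ is the golden ratio, $\kappa_\tau$ is the value of a one-dimensional control problem, and $\kappa_\infty=(\pi/2)^{3/2}$. For fixed $d$ the error is $O(1)$. Previously only the order of magnitude was known.

## 1. Introduction

Let $X_1,X_2,\dots$ be the indicator vectors of independent uniform $d$-subsets of $[n]$. An online algorithm, possibly randomized, chooses $\sigma_t\in\{\pm1\}$ after seeing $X_1,\dots,X_t$. Its *prefix discrepancy* is
$$D_T=\max_{t\le T}\Big\|\sum_{r\le t}\sigma_rX_r\Big\|_\infty ,$$
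and its *terminal discrepancy* is the norm at $t=T$. Let $\operatorname{ondisc}(n,d,T)$ be the infimum of $\mathbb E D_T$ over online algorithms. We call coordinates *rows*. Logarithms are natural.

### Previous results

Altschuler and Tikhomirov [1] considered $T=n$ and $2\le d\le(\log\log n)^2/\log\log\log n$. They showed that the optimum lies between $\frac18\log\log n$ and $35\log\log n$. The order $\log\log n$ had appeared for random edge orientation in [6].

In [2] they proved their conjecture that the order is $\Theta(\sqrt d+\log\log n)$ for all $2\le d\le n/2$ and $T=\Theta(n)$. Wengiel [3] extended this order to prefix discrepancy at all polynomial horizons, and to terminal discrepancy at every $T\ge n$. That paper also gives bounds for much longer horizons. All these results leave a constant-factor gap.

Sharp constants are known for a different problem, the terminal discrepancy of dense vectors with i.i.d. entries. Fiedler, Jackson, Lacker and Niles-Weed [4] identified the Gaussian limit as the value of a control problem and bounded it above by $(\pi/2)^{3/2}$. Jo and Lee [5] proved universality of that limit.

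### New results

Put
$$\varphi=\frac{1+\sqrt5}2,\qquad \Lambda_n=\frac{\log\log n}{2\log\varphi},\qquad p=\frac dn,\qquad v=d(1-p).$$
Let $B$ be a standard Brownian motion. For $0<\tau<\infty$ define
$$\kappa_\tau=\inf_\alpha\ \operatorname{ess\,sup}\ \max_{s\le\tau}\Big|B_s+\int_0^s\alpha_r\,dr\Big|.$$
The infimum is over *admissible* controls: processes $\alpha$, progressively measurable for the filtration of $B$, with $\mathbb E\alpha_s^2\le 2/\pi$ for almost every $s$. This is the pathwise version of the problem in [4]. Set $\kappa_\infty=(\pi/2)^{3/2}$. We show in Section 2 that
$$\kappa_\infty(1+0.76/\tau)^{-1/2}\le\kappa_\tau\le\kappa_\infty. \tag{1}$$
In particular, $1.48<\kappa_1<1.97$.

**Theorem 1.** Fix $\tau\in(0,\infty]$ and $\varepsilon>0$. Suppose $T/n\to\tau$ and $T\le n^A$, where $1\le A=A(n)\le\log n$. There is $C=C(\tau,\varepsilon)$ such that the following hold for all large $n$ and all $2\le d\le n/2$.

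**(a)** Every online algorithm satisfies, with probability at least $1-n^{-1/3}$,
$$D_T\ge\Lambda_n+(\kappa_\tau-\varepsilon)\sqrt v-C.$$
If $dT\le\frac14n\log n$, the same bound holds for the terminal discrepancy.

**(b)** Some online algorithm satisfies, with probability at least $1-n^{-A}$,
$$D_T\le\Lambda_n+(\kappa_\tau+\varepsilon)\sqrt v+8A+C.$$

The failure event in (b) contributes at most $1$ to $\mathbb ED_T$, because $D_T\le T$. Taking $A=\max(1,\log T/\log n)$ therefore gives the following.

**Corollary 2.** If $T/n\to\tau\in(0,\infty]$ and $\log T=o(\log n\log\log n)$, then uniformly in $2\le d\le n/2$,
$$\operatorname{ondisc}(n,d,T)=(1+o(1))\big(\Lambda_n+\kappa_\tau\sqrt v\big).$$
If moreover $d$ is fixed and $T\le n^{O(1)}$, then $\operatorname{ondisc}(n,d,T)=\Lambda_n+O(1)$.

Thus the constants $\frac18$ and $35$ of [1] are both replaced by $1/(2\log\varphi)+o(1)$, where $1/(2\log\varphi)=1.039\ldots$. This holds throughout $d=o((\log\log n)^2)$. In the transition window $d\asymp(\log\log n)^2$, the two contributions add.

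Each step of the algorithm uses one Gaussian sample and $O(n)$ arithmetic operations and evaluations of a drift function. For $\tau=\infty$ this function is explicit. For finite $\tau$ it is built from a nearly optimal control. We do not find a closed form for $\kappa_\tau$ at finite $\tau$, nor the terminal constant when $dT>\frac14n\log n$.

### Ideas and credit

Two ideas come from [1, 2]: widening a gap between two sets of rows through isolated collisions, and giving priority to exceptional rows. The drift budget $2/\pi$, and the proposal to simulate a continuous feedback control, come from [4]. The golden ratio arises from asymmetric tie-breaking, as in Vöcking's load-balancing scheme [7], and we analyse it by layered induction [8]. Here the two groups are the positive and negative rows, since only rows of opposite signs compete for $\sigma_t$.

The main work is to combine the bulk control and the priority rule without loss in either constant, and to prove a lower bound in which their costs add.

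## 2. Preliminaries

Put $q=v/(n-1)$, so that $p/2\le q\le p$. Let $X$ be the indicator of a uniform $d$-set $S$. When the time index is suppressed, $X_i$ denotes its $i$-th coordinate. Let $\xi$ be a standard Gaussian.

**Lemma 3.** Let $b\in\mathbb R^n$ have mean $\bar b$. Put $W=\sum_ib_i(X_i-p)$ and $V=q\sum_i(b_i-\bar b)^2$. With absolute implied constants:

1. If $f'$ is Lipschitz, then $\mathbb E[(X_i-p)f(W)]=q(b_i-\bar b)\,\mathbb Ef'(W)+O(q\|b\|_\infty^2\|f''\|_\infty)$.
2. If $f$ is Lipschitz, then $\mathbb Ef(W)=\mathbb Ef(\sqrt V\xi)+O(\|b\|_\infty\|f'\|_\infty)$.

*Proof.* For $i\ne j$, the event $\{i\in S,\ j\notin S\}$ has probability $q$. Exchanging $i$ and $j$ gives
$$\mathbb E[(X_i-X_j)f(W)]=q\,\mathbb E[f(W)-f(W-b_i+b_j)\mid i\in S,\ j\notin S].$$
The conditioned set can be obtained from a uniform set by at most two swaps. So the right side equals
$$q(b_i-b_j)\big(\mathbb Ef'(W)+O(\|b\|_\infty\|f''\|_\infty)\big).$$
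Averaging over $j$ proves part 1.

Since $W=\frac1{2n}\sum_{i,j}(b_i-b_j)(X_i-X_j)$, we also get
$$\mathbb E[Wf(W)]=V\big(\mathbb Ef'(W)+O(\|b\|_\infty\|f''\|_\infty)\big).$$
For a 1-Lipschitz test function, the solution of Stein's equation has second derivative bounded by $2$ [11, Lemma 2.4]. Hence the Wasserstein distance between $W/\sqrt V$ and $\xi$ is $O(\|b\|_\infty/\sqrt V)$. This proves part 2, the case $V=0$ being trivial. ∎

We write $\mathbb E_t$ for expectation given the history up to time $t$, and $\Delta$ for a one-step increment.

**Lemma 4.** Let $Z_t$ be adapted, $t_*$ a stopping time, $0<r<1$ and $Z_0\le z$. Suppose that $|\Delta Z_t|\le J$ and $\mathbb E_t\Delta Z_t\le-r(Z_t-z)$ whenever $t<t_*$. Then for each $t$,
$$\mathbb P\big(t\le t_*,\ Z_t>z+Jr^{-1/2}\log^2n\big)\le e^{-(\log n)^4/2}.$$

*Proof.* On $\{t\le t_*\}$ we have
$$Z_t\le z+\sum_{j<t}(1-r)^{t-1-j}\,\mathbf 1_{j<t_*}(\Delta Z_j-\mathbb E_j\Delta Z_j).$$
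Apply the Azuma–Hoeffding inequality, using $\sum_{j\ge0}(1-r)^{2j}\le1/r$. ∎

We need two facts about controlled diffusions.

*Scaling.* Suppose $Y=B+\int\alpha$ is admissible on $[0,\tau]$ and $c\ge1$. Then $cY_{s/c^2}$ is admissible on $[0,c^2\tau]$, and its drift has second moment at most $2/(\pi c^2)$. In particular,
$$\kappa_{c^2\tau}\le c\,\kappa_\tau. \tag{2}$$

*Comparison.* Suppose a diffusion $Y$ with unit noise and odd, time-independent drift starts at $0$ and has a stationary version $Y^*$. Then $|Y_s|$ is stochastically dominated by $|Y_s^*|$. Indeed, run the two independently until their absolute values meet, and then continue with $Y=\pm Y^*$.

*Proof of (1).* Both bounds adapt arguments of [4]. Let $a=\sqrt{2/\pi}$. The diffusion with drift $-a\tan(au)$ is Brownian motion conditioned to stay in $(-\kappa_\infty,\kappa_\infty)$. Its stationary density is proportional to $\cos^2(au)$, under which the drift has second moment $a^2$. By comparison, the drift is admissible when the process starts at $0$. This proves the upper bound.

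Conversely, suppose an admissible $Y$ stays in $[-K,K]$ up to time $\tau$. Its relative entropy with respect to Wiener measure is at most $\frac12\mathbb E\int_0^\tau\alpha^2\le\tau/\pi$ (see [10]). It is also at least
$$-\log\mathbb P\Big(\max_{s\le\tau}|B_s|\le K\Big)\ge\frac{\pi^2\tau}{8K^2}-\log\frac4\pi,$$
by the classical alternating series for this probability. Rearrange, using $\pi\log(4/\pi)<0.76$. ∎

## 3. The lower bound

### 3.1 The bulk must spread

**Proposition 5.** Fix $\tau<\infty$ and $0<K<\kappa_\tau$. There is $d_0$ such that the following holds for $d_0\le d\le n/2$ and every algorithm. With probability at least $1-n^{-1/2}$, at some time $t\le\tau n$ the $\lceil n/d\rceil$-th largest and $\lceil n/d\rceil$-th smallest row sums differ by at least $2K\sqrt v$.

*Proof.* Otherwise there is a sequence of instances with $d\to\infty$ in which this event fails with probability greater than $n^{-1/2}$. Put
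$$z_i(t)=v^{-1/2}\sum_{r\le t}\sigma_r(X_{r,i}-p).$$
These are the normalized row sums, up to a common shift. Let $\mu_s$ be the empirical measure of $z(\lfloor sn\rfloor)$. For $f\in C_c^\infty(\mathbb R^2)$ write $\langle\mu_s,f\rangle=\int f(s,u)\,\mu_s(du)$. Primes denote $u$-derivatives.

*Step 1: an approximate inequality.* We have $\sum_i(\Delta z_i)^2=1$ and $|\Delta z_i|\le v^{-1/2}$. By Taylor's formula, one step changes $\langle\mu,f\rangle$ by
$$\tfrac1n\big(\langle\mu,\partial_sf\rangle+\sigma W+\tfrac12H+O_f(v^{-1/2})\big),$$
where
$$W=v^{-1/2}\sum_if'(z_i)(X_i-p),\qquad H=v^{-1}\sum_if''(z_i)(X_i-p)^2.$$
Here $\mathbb E_tH=\langle\mu,f''\rangle$, and Lemma 3 gives
$$\mathbb E_t|W|\le\sqrt{2/\pi}\,\langle\mu,f'^2\rangle^{1/2}+O_f(v^{-1/2}).$$
Both $|W|$ and $H$ have conditional variance $O_f(1)$. By Doob's inequality, with probability $1-O_f(n^{-2/3})$, for all $0\le a\le b\le\tau$,
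$$\Big|\langle\mu_b,f\rangle-\langle\mu_a,f\rangle-\int_a^b\langle\mu_s,\partial_sf+\tfrac12f''\rangle\,ds\Big|\le\sqrt{\tfrac2\pi}\int_a^b\langle\mu_s,f'^2\rangle^{1/2}ds+O_f(v^{-1/2}+n^{-1/6}). \tag{3}$$

*Step 2: a deterministic limit.* Fix a countable $C^2$-dense family of test functions. Since $n^{-2/3}=o(n^{-1/2})$, each instance has an outcome on which the event of the proposition fails and (3) holds for an initial segment of the family. The lengths of these segments can be taken to tend to infinity. Fix such outcomes.

By (3), the resulting curves $s\mapsto\mu_s$ are asymptotically equicontinuous in the vague topology. A subsequence therefore converges, for every $s$, to a vaguely continuous curve, again denoted $\mu_s$. It starts at $\delta_0$ and satisfies (3) for all $f$ without the error term.

Testing with cutoffs $\chi(u/r)$ and letting $r\to\infty$ shows that each $\mu_s$ is a probability measure. So both the convergence and the continuity hold in the weak topology. Before the limit, each measure gave mass at least $1-2/d$ to some interval of length $2K$. Hence each limiting $\mu_s$ is supported in an interval $I_s$ of length $2K$.

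*Step 3: a drift.* For $f$ supported in $(0,\tau)\times\mathbb R$, consider the linear functional
$$f'\mapsto-\int_0^\tau\langle\mu_s,\partial_sf+\tfrac12f''\rangle\,ds.$$
By (3) it is dominated by $\sqrt{2/\pi}\int_0^\tau\|f'\|_{L^2(\mu_s)}ds$, which is a continuous seminorm on $L^2(\mu_s\,ds)$. By the Hahn–Banach and Riesz theorems, it has a dominated extension represented by some $\beta\in L^2(\mu_s\,ds)$. Testing the extension on $\beta\mathbf 1_{s\in E}$, for measurable $E$, gives $\|\beta(s,\cdot)\|_{L^2(\mu_s)}^2\le2/\pi$ for almost every $s$. Thus $\mu$ solves $\partial_s\mu=\frac12\mu''-(\beta\mu)'$ weakly.

The superposition principle [9, Theorem 2.5] says that a weakly continuous probability solution with $\iint|\beta|\,d\mu_s\,ds<\infty$ is the flow of marginals of a solution of the associated martingale problem. So there is a continuous process with $Y_s\sim\mu_s$ such that
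$$B_s=Y_s-\int_0^s\beta(r,Y_r)\,dr$$
is a Brownian motion in the filtration of $Y$.

*Step 4: centering the intervals.* Let $\alpha_s=\mathbb E[\beta(s,Y_s)\mid B]$. Future increments of $B$ are independent of the past of $Y$, so $\alpha$ has a progressively measurable version. It is admissible by Jensen's inequality. Moreover,
$$\widehat Y_s(B):=B_s+\int_0^s\alpha_r\,dr=\mathbb E[Y_s\mid B]\in I_s\quad\text{a.s.}$$
The control $\frac12(\alpha(B)-\alpha(-B))$ is also admissible. Its state is $\frac12(\widehat Y_s(B)-\widehat Y_s(-B))$, which lies in $[-K,K]$ almost surely for each $s$. By continuity this holds for all $s$ at once. Hence $\kappa_\tau\le K$, a contradiction. ∎

### 3.2 Fibonacci amplification

Disjoint sets of rows $I^+,I^-$ *have gap $L$* if every row sum in $I^+$ exceeds every row sum in $I^-$ by at least $L$.

**Lemma 6.** Fix $0<\eta\le\frac14$. Let $n$ be large and $2\le d\le\log^2n$. Suppose that at some stopping time two sets, each of size at least $n/(2d)$, have gap $L$. Then with conditional probability at least $1-1/n$, at some time within the next $\eta n/d$ steps, at least $n^{0.95}$ row sums have absolute value at least
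$$L/2+\Lambda_n-\tfrac12\log_\varphi\log d-C_\eta .$$

*Proof.* We use at most $\log_\varphi\log n$ rounds. Round $j$ has $m_j=\lfloor\eta n/(2^jd)\rfloor$ arrivals. Suppose that at its start $|I^+|=ne^{-a}$ and $|I^-|=ne^{-b}$, with $a+b\le\frac1{20}\log n$.

Order each arriving support uniformly at random. Call an arrival *useful* if its first row is in $I^+$, its second is in $I^-$, and neither of these two rows occurs in another arrival of the round.

Since $pm_j\le\frac18$, each arrival is useful with probability at least $\frac34e^{-a-b}$, and each row is untouched with probability at least $\frac78$. Changing one arrival changes each of the relevant counts by at most $d+1$. By McDiarmid's inequality, except with probability $e^{-n^{0.1}}$:

- at least half of each of $I^+$ and $I^-$ is untouched;
- at least $\frac12m_je^{-a-b}$ arrivals are useful.

At least half of the useful arrivals receive the same sign. If it is $+1$, replace $I^+$ by their first rows, and replace $I^-$ by its untouched rows. If it is $-1$, act symmetrically. The gap grows by one.

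Put $c_j=\log(2^{j+3}d/\eta)$. The new pair of exponents is bounded coordinatewise by
$$(a+b+c_j,\ b+c_j)\qquad\text{or}\qquad(a+c_j,\ a+b+c_j).$$
Let $P_j$ be the value of $\varphi(a+b)+\max(a,b)$ after round $j$. Since $\varphi^2=\varphi+1$, both cases give $P_j\le\varphi P_{j-1}+5c_j$. Therefore $P_j\le C_1\varphi^j\log d$, with $C_1=C_1(\eta)\ge1$.

The condition $a+b\le\frac1{20}\log n$ thus persists through
$$J=\Big\lfloor\log_\varphi\frac{\log n}{20C_1\log d}\Big\rfloor$$
rounds. The final sets have size at least $n^{0.95}$ and gap $L+J$. In one of them, every row sum has absolute value at least $(L+J)/2$. ∎

*Proof of Theorem 1(a).* We may assume $\varepsilon<\kappa_\tau$. Put $K=\kappa_\tau-\varepsilon/2$. By (2), or by (1) when $\tau=\infty$, there is a finite $\tau_1<\tau$ with $\kappa_{\tau_1}>K$. Take $d_0$ from Proposition 5 for $(\tau_1,K)$, and put $\eta=\frac14\min(1,\tau-\tau_1)$.

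- If $d>\log^2n$, Proposition 5 suffices, because $\Lambda_n=o(\sqrt v)$.
- If $d_0\le d\le\log^2n$, apply Lemma 6 with $L=2K\sqrt v$ at the first time supplied by Proposition 5. The loss $\frac12\log_\varphi\log d$ is at most $\frac\varepsilon2\sqrt v+C$.
- If $d<d_0$, apply Lemma 6 at time $0$ with $L=0$.

If $dT\le\frac14n\log n$, we are in one of the last two cases. Each row supplied by Lemma 6 then stays untouched until time $T$ with probability at least $e^{-2pT}\ge n^{-1/2}$. These events have nonpositive pairwise covariances. By Chebyshev's inequality, one of them occurs except with probability $n^{-0.45}$. ∎

## 4. A reference diffusion

From now on fix $\tau\in(0,\infty]$ and $0<\varepsilon<\frac12$, and put $K=\kappa_\tau+\varepsilon$. All constants, including implied ones, depend only on $\tau$ and $\varepsilon$.

We construct a drift that is arbitrarily strong outside $[-K,K]$ but stays strictly within the budget $2/\pi$.

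**Lemma 7.** There are $\gamma>0$, a probability measure $\nu$ on $[-\varepsilon,\varepsilon]$, and a horizon $\tau'$, with $\tau<\tau'<\infty$ for finite $\tau$ and $\tau'=\infty$ otherwise, such that the following holds. For every $M\ge1$ there is a smooth $\beta:[0,\tau')\times\mathbb R\to\mathbb R$ satisfying:

1. $\operatorname{sgn}(u)\beta(s,u)\le-\gamma M$ for $|u|\ge K$.
2. $|\beta|\le CM(1+|u|)$, $|\partial_s\beta|\le C$, and $|\partial_u^j\beta|\le CM^j$ for $1\le j\le4$. Also $\partial_u\beta\le C$, and $\partial_u\beta\le-\gamma$ if $\tau=\infty$.
3. The solution of $dY=\beta(s,Y)\,ds+dB$ with $Y_0\sim\nu$ has $\mathbb E\beta(s,Y_s)^2\le2/\pi-\gamma$ for all $s<\tau'$.

*Proof.* Let $G$ be the inverse of $g\mapsto\arctan g+g/M$. It is odd, and
$$G'=M-\frac{M^2}{M+1+G^2},\qquad \tfrac12\le G'\le\min(M,1+G^2),\qquad |G(u)|\ge M(|u|-\pi/2).$$
Differentiating the first identity gives $|G^{(j)}|\le CM^j$ for $1\le j\le4$.

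Fix $\kappa_\tau<K_1<K_2<K$. Put $a=\pi/(2K_2)$ and $\beta^*(u)=-aG(au)$. This drift satisfies parts 1 and 2 for small $\gamma$. Its stationary density is $\rho^*\propto\exp(2\int_0^u\beta^*)$. Integration by parts gives
$$\int(\beta^*)^2\rho^*=-\frac12\int(\beta^*)'\rho^*\le\frac{a^2}2+\frac12\int(\beta^*)^2\rho^*.$$
Hence $\int(\beta^*)^2\rho^*\le a^2$.

If $\tau=\infty$, then $a^2<2/\pi$. Take $\beta=\beta^*$ and $\nu=\delta_0$. Part 3 follows from the comparison fact.

Now let $\tau<\infty$. By scaling, for some $c>1$ there is $\widetilde Y=B+\int\alpha$ on $[0,c^2\tau]$ with $|\widetilde Y|\le K_1$ and $\mathbb E\alpha_s^2\le2/(\pi c^2)$. Take $\eta>0$ so small that $K_1+\eta<K_2$ and $\tau':=c^2\tau-\eta>\tau$. Let $\chi$ be a smooth probability density supported in $(-\eta,0)\times(-\eta,\eta)$. Define
$$\rho^0(s,u)=\int\mathbb E\,\chi(s-r,u-\widetilde Y_r)\,dr,\qquad j^0(s,u)=\int\mathbb E\big[\alpha_r\chi(s-r,u-\widetilde Y_r)\big]\,dr.$$
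Itô's formula gives $\partial_s\rho^0=\frac12(\rho^0)''-(j^0)'$. The Cauchy–Schwarz inequality gives $\int(j^0)^2/\rho^0\,du\le2/(\pi c^2)$. Put
$$\rho=(1-\eta)\rho^0+\eta\rho^*,\qquad \beta=\frac{(1-\eta)j^0+\eta\beta^*\rho^*}{\rho}.$$

For $|u|\ge K_1+\eta$ we have $\beta=\beta^*$. On the remaining interval, $|G(au)|\le\tan(a|u|)$ is bounded uniformly in $M$. Hence so are the derivatives of $\beta^*$ and $\rho^*$ there. The density $\rho^*$ is also uniformly bounded below there, since $G'\ge\frac12$ bounds its normalizing constant. This proves parts 1 and 2.

The density $\rho$ solves the Fokker–Planck equation for the smooth Lipschitz drift $\beta$. So it is the law of the diffusion started from $\rho(0,\cdot)$. By convexity of $(j,\rho)\mapsto j^2/\rho$,
$$\int\beta^2\rho\,du\le\frac2{\pi c^2}+\eta a^2.$$
Let $\nu$ be $\rho^0(0,\cdot)$ conditioned on $[-\varepsilon,\varepsilon]$. As $\eta\to0$, we have $\nu\le(1+o(1))\rho(0,\cdot)$, uniformly in $M$. The diffusion preserves this domination. Fixing $\eta$ small enough, and then $\gamma$, proves part 3. ∎

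Fix a smooth compactly supported $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $[-K-1,K+1]$.

**Lemma 8.** For $s\le s_1<\tau'$, let $\Psi(s,u)=\mathbb E[(\zeta\beta)^2(s_1,Y_{s_1})\mid Y_s=u]$. Then $\partial_s\Psi+\beta\Psi'+\frac12\Psi''=0$. With $\omega=e^{-\gamma(s_1-s)}$,
$$|\partial_u^j\Psi|\le CM^8\omega\quad(1\le j\le4),\qquad |\partial_s^2\Psi|\le CM^{10}(1+u^2)\,\omega.$$

*Proof.* The equation is Kolmogorov's backward equation. The noise is additive, so the derivatives of the flow in its starting point solve ordinary differential equations. Part 2 of Lemma 7, variation of constants and induction on $j$ give
$$|\partial_u^jY_r|\le CM^{2j-2}e^{-\gamma(r-s)}.$$
For finite $\tau$, the exponential is absorbed in $C$. The $j$-th derivative of $(\zeta\beta)^2$ is $O(M^{j+1})$, so the chain rule gives the first bound. Differentiating the backward equation in $s$ gives the second. ∎

## 5. The upper bound

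### 5.1 The algorithm

Choose a constant $\ell_0$ that is large compared with all implied constants, and then let $n$ be large. Put
$$\ell=\max(\ell_0,\sqrt{nq}),\qquad h=q/\ell^2,\qquad M=(\log\ell)^3,\qquad R=\lceil(K+\varepsilon)\ell\rceil.$$
Then $d\le2\ell^2$, $\ell\le\sqrt n$ and $1/(\ell_0^2n)\le h\le1/n$. In particular $hT<\tau'$. Let $\beta$ be the drift of Lemma 7 for this $M$.

The state consists of $x\in\mathbb Z^n$ and $m\in\mathbb R$. Initially $m=0$, and $x_i$ is an integer nearest to $\ell$ times the $(i/n)$-quantile of $\nu$. The actual signed sum at time $t$ will be $x(t)-x(0)$.

The *rank* of row $i$ is
$$\operatorname{rk}_i=\begin{cases}2(x_i-R)-1,&x_i>R,\\ 2(-x_i-R),&x_i<-R,\\ 0,&|x_i|\le R.\end{cases}$$
So the values $R+1,\,-R-1,\,R+2,\,-R-2,\dots$ have ranks $1,2,3,4,\dots$. Rows of positive rank are *exceptional*.

At time $t$ compute
$$y_i=x_i-pm,\qquad b_i=\ell^{-1}(\zeta\beta)(ht,y_i/\ell),\qquad w=-n^{-1/4}m.$$
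When the next vector $X=\mathbf 1_S$ arrives, define $W$ and $V$ from $b$ as in Lemma 3, and proceed as follows.

1. If $S$ contains an exceptional row, take a row $i\in S$ of maximal rank and set $\sigma=-\operatorname{sgn}x_i$.
2. Otherwise set $\sigma=\operatorname{sgn}\big(W+w+\sqrt{(2/\pi-V)_+}\,\xi\big)$, with a fresh Gaussian $\xi$ and $\operatorname{sgn}0=1$.
3. Update $x\leftarrow x+\sigma X$ and $m\leftarrow m+\sigma-(q/p)\bar b$.

The variable $m$ removes the common motion of the rows, and the feedback $w$ keeps $m$ small. We have
$$\Delta y_i=\sigma(X_i-p)+q\bar b.$$
Since $\|b\|_\infty=O(M/\ell)$, the following always hold:
$$|\Delta y_i|\le1,\qquad\sum_i|\Delta y_i|\le3d,\qquad\mathbb E_t|\Delta y_i|=O(q),\qquad\mathbb E_t(\Delta y_i)^2=q\big(1+O(M/\ell)\big). \tag{4}$$

### 5.2 Good states

Let $N_k$ be the number of rows of rank at least $k$. Let $F_k$ be the Fibonacci numbers, with $F_1=F_2=1$. Define
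$$k_0=\lceil\log_\varphi\log n\rceil+2,\qquad k_1=k_0+2\lceil8A\rceil+16,$$
$$g_k=\frac{\ell^{-3F_k}}{32p},\qquad\theta_k=g_k+n^{0.6}(k_1+2-k)\qquad(1\le k\le k_1+2).$$
Note that $k_1=O(\log n)$. Call the case $\ell\le n^{1/100}$ *sparse*, and the other case *dense*. A state is *good* if it satisfies three conditions.

- **(G1)** $Q:=\frac1n\sum_i(\ell b_i)^2\le2/\pi-\gamma/2$.
- **(G2)** $|w|\le\ell^{-1/5}$.
- **(G3)** In the dense case, $N_1=0$. In the sparse case, $N_k\le\theta_k$ for $1\le k\le k_1$, and $N_{k_1+1}=0$.

In a good state,
$$\|x(t)-x(0)\|_\infty\le R+\frac{k_1+1}2+\varepsilon\ell+1\le\Lambda_n+(\kappa_\tau+3\varepsilon)\sqrt v+8A+O(\ell_0).$$

Let $t_*$ be the first time the state is not good, or $T$ if that is earlier. To prove Theorem 1(b), with $3\varepsilon$ in place of $\varepsilon$, it suffices to show that the state at $t_*$ is good with probability at least $1-n^{-A}$.

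We will apply Lemma 4 to $O(\log n)$ processes, at every time $t\le T\le e^{\log^2n}$. The total failure probability of these applications is $o(n^{-A})$.

For $t\le t_*$ we have $|x_i-y_i|\le p(n^{1/4}+2)$. This is $o(\ell)$ in both cases, and $o(1)$ in the sparse case. Also, (G3) implies
$$pN_1\le\ell^{-3},\qquad\sum_i\operatorname{rk}_i=\sum_kN_k=O(n\ell^{-3}). \tag{5}$$

### 5.3 One-step estimates

Let $t<t_*$. Then $V\le(nq/\ell^2)Q\le2/\pi-\gamma/2$. Hence
$$\psi(z)=\mathbb E\operatorname{sgn}\big(z+\sqrt{2/\pi-V}\,\xi\big)$$
has first and second derivatives of size $O(1)$. Adding the two Gaussian variances gives
$$\mathbb E\psi(\sqrt V\xi+w)=\int_0^we^{-\pi r^2/4}\,dr.$$
By part 2 of Lemma 3 and (G2),
$$\mathbb E_t\psi(W+w)=w+O(\ell^{-3/5}),\qquad\mathbb E_t\psi'(W+w)=1+O(\ell^{-2/5}).$$

By (5), rule 1 is used with probability at most $\ell^{-3}$. Given $i\in S$, the probability that $S$ contains an exceptional row other than $i$ is also at most $\ell^{-3}$. Together with part 1 of Lemma 3, this gives
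$$\mathbb E_t\sigma=w+O(\ell^{-3/5}), \tag{6}$$
$$\mathbb E_t\Delta y_i=\frac q\ell\Big(\beta(ht,y_i/\ell)+O(M\ell^{-2/5})\Big)\qquad\text{if }i\text{ is not exceptional}. \tag{7}$$
Here we used $\zeta(y_i/\ell)=1$ for such rows.

An exceptional row in $S$ moves toward zero unless $S$ contains a row of higher rank. With (6), this gives $\operatorname{sgn}(y_i)\,\mathbb E_t\Delta y_i\le-p/2$ for exceptional rows. By (7) and part 1 of Lemma 7, every row with $|y_i|\ge K\ell$ therefore has inward drift at least $q\gamma M/(2\ell)$.

Put $\lambda_0=\gamma M/(6\ell)$. Using (4) and $e^z\le1+z+z^2$ for $|z|\le1$, we obtain
$$\mathbb E_te^{\lambda\Delta|y_i|}\le1-q\lambda^2\qquad\text{if }|y_i|\ge K\ell\text{ and }0<\lambda\le\lambda_0. \tag{8}$$

### 5.4 Preserving (G1)

Fix $t_1\le T$. Take $\Psi$ from Lemma 8 with $s_1=ht_1$. For $t\le t_1$ put
$$U_i=y_i/\ell,\qquad Z_t=\frac1n\sum_i\Psi(ht,U_i(t)),\qquad\omega_t=e^{-\gamma h(t_1-t)}.$$
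Then $Z_{t_1}=Q(t_1)$. By the choice of $x(0)$ and part 3 of Lemma 7,
$$Z_0\le2/\pi-\gamma+O(M^8/\ell).$$

*Drift.* Let $t<\min(t_1,t_*)$. By (G3), $|U_i|=O(\log n)$, so $h(1+U_i^2)\le1/\ell$. Apply Taylor's formula, (4) and the backward equation. The expected increment of the $i$-th summand is
$$\Psi'(h(t+1),U_i)\,\big(\mathbb E_t\Delta U_i-h\beta(ht,U_i)\big)+O(h\omega_tM^{10}/\ell).$$
For a non-exceptional row this is $O(h\omega_tM^{10}\ell^{-2/5})$, by (7). For an exceptional row it is $O(h\omega_tM^{10}\ell\operatorname{rk}_i)$, because $\mathbb E_t|\Delta U_i|=O(h\ell)$ and $|U_i|=O(\operatorname{rk}_i)$. By (5),
$$\mathbb E_t\Delta Z_t=O(h\omega_tM^{10}\ell^{-2/5}).$$
Since $\sum_th\omega_t=O(1)$, the initial error and the total drift together are at most $\gamma/4$ when $\ell_0$ is large.

*Fluctuations.* Up to a term known at time $t$, the increment $\Delta Z_t$ equals
$$\frac\sigma{n\ell}\sum_i\Psi'(h(t+1),U_i)(X_i-p)+O(M^8\omega_t/n).$$
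Here we used $\sum_i(\Delta y_i)^2\le3d\le6\ell^2$. Hoeffding's inequality for sampling without replacement bounds the tails of the sum, whatever the sign $\sigma$. It shows that $\Delta Z_t-\mathbb E_t\Delta Z_t$ is conditionally subgaussian with parameter $O(M^8\omega_t/n)$.

The squares of these parameters sum to $O(M^{16}/(n^2h))=O(\ell_0^2M^{16}/n)$. So the stopped martingale exceeds $\gamma/4$ with probability at most $e^{-\sqrt n}$. A union bound over $t_1$ shows that (G1) holds at $t_*$, except with probability $o(n^{-A})$.

### 5.5 Preserving (G2)

We have $|\Delta m|\le2$. By (6),
$$\mathbb E_t\Delta m=-n^{-1/4}m+O(\ell^{-3/5}).$$
Lemma 4, applied to $m$ and $-m$, gives
$$|w(t_*)|\le C\ell^{-3/5}+2n^{-1/8}\log^2n\le\ell^{-1/5}.$$

### 5.6 Preserving (G3) in the dense case

Let $f_i=\exp(\lambda_0(|y_i|-K\ell)_+)$, so that $f_i(0)=1$. If $|y_i|\ge K\ell+1$, then (8) gives $\mathbb E_t\Delta f_i\le0$. Otherwise the next value of $f_i$ is at most $e^2$. Hence $\mathbb Ef_i(t_*)\le1+8T$.

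A row that is exceptional at $t_*$ has $f_i\ge\exp(\gamma\varepsilon M/12)$. In the dense case $M\ge(\log n/100)^3$. Markov's inequality and a union bound give $N_1(t_*)=0$, except with probability $o(n^{-A})$.

### 5.7 Preserving (G3) in the sparse case

Here $d\le2n^{0.02}$ and $p\le2n^{-0.98}$.

**Ranks 1 and 2.** Put $\lambda=7\log\ell/(\varepsilon\ell)$, which is at most $\lambda_0$. Define
$$f(y)=\exp\big(\lambda\,(\min(|y|,R+3)-K\ell)_+\big),\qquad\Phi=\sum_if(y_i).$$
Then $\Phi(0)=n$ and $f\le2\ell^7$. Every exceptional row has $f(y_i)\ge\ell^7$.

For rows of rank at most $2$ with $|y_i|\ge K\ell+1$, neither truncation affects the next step. So (8) gives $\mathbb E_t\Delta f\le-q\lambda^2f$ for them.

Every other row satisfies $\mathbb E_t\Delta f\le Cq\lambda f$, by (4). The sum of $f$ over these other rows is at most $2n+2\ell^7\theta_3$. Therefore
$$\mathbb E_t\Delta\Phi\le-q\lambda^2\Phi+Cq\lambda(n+\ell^7\theta_3),\qquad|\Delta\Phi|\le C\ell^9.$$
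Apply Lemma 4 with $r=q\lambda^2\ge1/(n\ell^2)$. Its error term is $O(\ell^{10}\sqrt n\log^2n)$, which is at most $n$. Hence at $t_*$,
$$N_2\le N_1\le\ell^{-7}\Phi\le Cn\ell^{-6}+C\ell\theta_3\le g_1=g_2.$$
The last inequality uses $g_1\ge n\ell^{-5}/64$ and $\theta_3\le\ell^{-3}g_1+n^{0.61}$.

**Ranks $3\le k\le k_1$.** A row enters $\{\operatorname{rk}\ge k\}$ only if it has rank at least $k-2$ and shares $S$ with a row of strictly higher rank. A row of rank $k$ or $k+1$ leaves this set whenever it is the only exceptional row in $S$. Thus
$$\mathbb E_t\Delta N_k\le p^2\theta_{k-2}\theta_{k-1}-\frac p2(N_k-\theta_{k+2}).$$
Lemma 4, with $r=p/2$ and $J=d$, gives
$$N_k(t_*)\le\theta_{k+2}+2p\theta_{k-2}\theta_{k-1}+n^{0.6}.$$
Since $\theta_k-\theta_{k+2}\ge g_k/2+2n^{0.6}$, it remains to check that
$$2p\theta_{k-2}\theta_{k-1}\le g_k/2+n^{0.6}.$$

- If $g_{k-1}\ge n^{0.61}$, the left side is at most $8pg_{k-2}g_{k-1}$. This equals $g_k/4$ by the Fibonacci recursion.
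- Otherwise $\theta_{k-1}\le2n^{0.61}$. Since $2F_{k-2}\ge F_{k-1}$, we have $(32pg_{k-2})^2\le32pg_{k-1}\le64n^{-0.37}$. So $p\theta_{k-2}\le n^{-0.18}$, and the left side is at most $4n^{0.43}$.

**Ranks above $k_1$.** Since $F_{k_0}\ge\varphi^{k_0-2}\ge\log n$, we have $g_{k_0}\le1$ and $p\theta_{k_0}\le n^{-1/3}$. Put
$$j_i=\lfloor(\operatorname{rk}_i-k_0)/2\rfloor_+,\qquad z_i=n^{j_i/4}.$$

Suppose $j_i\ge1$ and $i\in S$. Then $j_i$ increases by one with probability at most $n^{-1/3}$, and otherwise decreases by one. As $n^{-1/3}n^{1/4}+n^{-1/4}\le1$, we get $\mathbb E_t\Delta z_i\le0$ whenever $j_i\ge1$. If $j_i=0$, the next value of $z_i$ is at most $n^{1/4}$. Hence $\mathbb Ez_i(t_*)\le1+Tn^{1/4}$.

A row of rank above $k_1$ has $z_i\ge n^{2A+2}$. So the probability that such a row exists at $t_*$ is at most $2n^{-A-3/4}$.

The failure probabilities in Sections 5.4–5.7 sum to less than $n^{-A}$. Outside these events the state at $t_*$ is good, so every state up to time $T$ is good. This proves Theorem 1(b). ∎

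## References

1. D. J. Altschuler and K. Tikhomirov, *A threshold for online balancing of sparse i.i.d. vectors*, arXiv:2509.02432.
2. D. J. Altschuler and K. Tikhomirov, *The threshold for online balancing of i.i.d. binary vectors*, arXiv:2609.14975.
3. N. Wengiel, *Online discrepancy of sparse random vectors over long horizons*, arXiv:2610.34410.
4. C. Fiedler, J. Jackson, D. Lacker and J. Niles-Weed, *The mean-field limit of online stochastic vector balancing*, arXiv:2605.14149.
5. S. Jo and T. Lee, *Exact universality of online discrepancy*, arXiv:2610.00103.
6. M. Ajtai, J. Aspnes, M. Naor, Y. Rabani, L. J. Schulman and O. Waarts, *Fairness in scheduling*, J. Algorithms 29 (1998).
7. B. Vöcking, *How asymmetry helps load balancing*, J. ACM 50 (2003).
8. Y. Azar, A. Z. Broder, A. R. Karlin and E. Upfal, *Balanced allocations*, SIAM J. Comput. 29 (1999).
9. D. Trevisan, *Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients*, Electron. J. Probab. 21 (2016).
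10. J. Lehec, *Representation formula for the entropy and functional inequalities*, Ann. Inst. H. Poincaré Probab. Statist. 49 (2013).
11. L. H. Y. Chen, L. Goldstein and Q.-M. Shao, *Normal Approximation by Stein's Method*, Springer, 2011.
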